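\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title{Euclidean Ideals without the Large Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graves, extending work of Harper, showed that a generator of the class group of a number field with infinitely many units is Euclidean, provided that it contains enough primes modulo which every non-zero residue is represented by a unit. The proof rests on the large sieve for number fields. We give a short proof of the full theorem in which the large sieve is replaced by the Chinese remainder theorem for a single modulus.
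\end{abstract}

\section{Introduction}

A Euclidean algorithm forces the class group of a Dedekind domain to be trivial. Lenstra's Euclidean ideals play the same role for cyclic class groups: the class of a Euclidean ideal is always a generator. For most rings of integers Lenstra also obtained a conditional converse.

\begin{theorem}[Lenstra \cite{Lenstra}]
Assume the generalized Riemann hypothesis. If the number field $K$ has infinitely many units, then every ideal whose class generates $\Cl_K$ is Euclidean.
\end{theorem}

Graves replaced the Riemann hypothesis by a growth condition, which has since been used to produce Euclidean ideals unconditionally (see \cite{GravesMurty,Hsu}). That criterion is the subject of this paper.

\begin{theorem}[{Graves \cite[Theorem 2]{Graves}}]\label{criterion}
Let $K$ be a number field with infinitely many units, and let $C$ be an ideal whose class generates $\Cl_K$. If
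$$\bigl|\{\p \text{ prime}: \Nm(\p)\le x,\ [\p]=[C],\ \OK^\times\twoheadrightarrow(\OK/\p)^\times\}\bigr|\gg\frac{x}{\log^2x},$$
then $C$ is a Euclidean ideal.
\end{theorem}

The case of class number one is due to Harper \cite{Harper}. The main step, for both authors, is to show that generators of the primes being counted fill every non-zero residue class modulo almost every prime $\q$. Both use the large sieve inequality for number fields, as does every proof known to us. In \cite[Section 5]{Graves} that inequality must also be transferred from elements to ideals and averaged over the units.

Our observation is that no such inequality is needed. The large sieve makes it possible to treat the primes $\q$ of norm at most $y$ with $x$ as small as $y^2$. But the growth condition loses only a power of $\log x$, so we can afford to take $x=(y!)^{[K:\Q]}$. At that scale one counts complete residue systems modulo $y!$, and the conditions at the different primes $\q$ are exactly independent.

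The surrounding plan is that of Harper and Graves, and we prove each step of it that we use. Beyond basic ideal theory, we quote only Dirichlet's unit theorem and the prime ideal theorem for ray classes. (The latter enters \cite{Graves} through the Chebotarev density theorem.) We also obtain the additional conclusion of \cite[Theorem 4]{Graves}, that the Motzkin construction reaches every ideal.

\section{Euclidean Ideals}

\textbf{Notation:} Throughout, $K$ is a number field of degree $n$ and class number $h$, and $C$ is a fixed non-zero fractional ideal. Lower-case Gothic letters denote non-zero integral ideals, and $\p,\q$ are always prime. For a set $S$ of integral ideals, $S(x)$ is the subset of those of norm at most $x$. Estimates in $x$ or $y$ are meant for all sufficiently large values of the variable, and implied constants may depend on $K$ and $C$.

\begin{defi}[\cite{Lenstra}]
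For $\beta\in\fa^{-1}C\setminus C$, the set of \emph{remainders} of $\beta$ with respect to $\fa$ is
$$R(\beta,\fa):=\{z\fa C^{-1}: z\in\beta+C\}.$$
Its members are non-zero integral ideals in the class $[\fa][C]^{-1}$. A \emph{Euclidean algorithm for $C$} is a map $\psi$ from the non-zero integral ideals to a well-ordered set such that every $R(\beta,\fa)$ contains an ideal $\fr$ with $\psi(\fr)<\psi(\fa)$. The ideal $C$ is \emph{Euclidean} if such a map exists.
\end{defi}

\begin{defi}[\cite{Graves}, after \cite{Motzkin,Harper}]
Put $A_0=B_0=\{\OK\}$, and for $i\ge1$ put
\begin{align*}
A_i&:=A_{i-1}\cup\{\fa:\text{every }R(\beta,\fa)\text{ meets }A_{i-1}\},\\
B_i&:=B_{i-1}\cup\{\p\text{ prime}:\text{every }R(\beta,\p)\text{ meets }B_{i-1}\}.
\end{align*}
\end{defi}

In \cite{Graves} these definitions are written in terms of $I=\fa^{-1}$. The sets $A_{i,C}$ and $B_{i,C}$ of that paper consist of the inverses of the members of $A_i$ and $B_i$, and its assertion $E=A_C$ means that every $\fa$ lies in some $A_i$.

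\subsection{Properties of Remainders}

We need two descriptions of remainders, one by residue classes and one by ray classes. They correspond to Lemmas 7 and 4 of \cite{Graves}.

\begin{lemm}\label{cosets}
Let $L$ be a fractional ideal with $[\p L]=[C]$. As $\beta$ varies, the sets $R(\beta,\p)$ are exactly the sets $\{\alpha L^{-1}:\alpha\in W\}$, where $W$ is a non-zero coset of $\p L$ in $L$.
\end{lemm}

\begin{proof}
Write $\p L=\gamma C$ with $\gamma\in K^\times$. Multiplication by $\gamma$ carries $\p^{-1}C$ onto $L$ and $C$ onto $\p L$, and $z\p C^{-1}=(\gamma z)L^{-1}$.
\end{proof}

\begin{theorem}[Prime ideal theorem for ray classes \cite{Landau}]\label{landau}
Let $\fa$ and $\fb$ be coprime. Consider the primes of the form $\q=t\fb$, where $t\in K^\times$ satisfies $v_\p(t-1)\ge v_\p(\fa)$ for all $\p\mid\fa$. The number of these with norm at most $y$ is asymptotic to $y/(h_\fa\log y)$, where $h_\fa$ is the order of the ray class group modulo $\fa$.
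\end{theorem}

\begin{lemm}\label{ray}
Suppose that $\fa\ne\OK$ and $\beta\OK+C=\fa^{-1}C$. Then $R(\beta,\fa)$ contains $\gg_\fa y/\log y$ primes of norm at most $y$. When $\fa$ is prime, this applies to every $\beta\in\fa^{-1}C\setminus C$.
\end{lemm}

\begin{proof}
The integral ideal $\fb=\beta\fa C^{-1}$ satisfies $\fb+\fa=\OK$. Let $\q=t\fb$ be one of the primes in Theorem \ref{landau}. Then $(t-1)\fb\subseteq\q+\fb\subseteq\OK$, and the condition on $t$ improves this to $(t-1)\fb\subseteq\fa$. Multiplying by $\fa^{-1}C$ gives $(t-1)\beta\in C$. Hence $\q=(t\beta)\fa C^{-1}$ belongs to $R(\beta,\fa)$. The last assertion holds because no fractional ideal lies strictly between $C$ and $\fa^{-1}C$ when $\fa$ is prime.
\end{proof}

\section{Growth Results}

We first reduce the problem to prime ideals. This is the reduction of \cite{Harper} and \cite[Theorem 3]{Graves}. Since our primes will all lie in one set $B_m$, integer weights (as in \cite{LenstraArtin}) can replace the lexicographic order used in \cite{Graves}.

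\begin{theorem}\label{primes suffice}
If some $B_m$ contains every prime, then $C$ has an $\N$-valued Euclidean algorithm, and every $\fa$ lies in some $A_i$.
\end{theorem}

\begin{proof}
Put $\psi(\p)=m+i$ for $\p\in B_i\setminus B_{i-1}$, and extend $\psi$ by the rules $\psi(\OK)=0$ and $\psi(\fa\fb)=\psi(\fa)+\psi(\fb)$. Then $\psi\le 2m$ on primes, while $\psi\ge2m+2$ on products of two or more primes.

Let $\beta\in\fa^{-1}C\setminus C$, and define $\fm$ by $\beta\OK+C=\fm^{-1}C$. Since $C\subsetneq\fm^{-1}C\subseteq\fa^{-1}C$, the ideal $\fm$ is integral, proper, and divides $\fa$. Writing $\fa=\fd\fm$, we have $R(\beta,\fa)=\fd\,R(\beta,\fm)$. By additivity it is enough to find $\fr\in R(\beta,\fm)$ with $\psi(\fr)<\psi(\fm)$. If $\fm$ is prime, the definition of the $B_i$ provides one. If not, Lemma \ref{ray} provides a prime remainder, and any prime will do. So $\psi$ is a Euclidean algorithm for $C$. It follows by induction on $\psi(\fa)$ that $\fa\in A_{\psi(\fa)}$.
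\end{proof}

\begin{theorem}\label{main}
Suppose that $\OK^\times$ is infinite, that $[C]$ generates $\Cl_K$, and that
$$|B_1(x)|\gg\frac{x}{\log^2x}.$$
Then $B_{h+2}$ contains every prime. Consequently $C$ is a Euclidean ideal, and every $\fa$ lies in some $A_i$.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{criterion}]
A prime $\p$ lies in $B_1$ exactly when $\OK$ belongs to every $R(\beta,\p)$. This requires $[\p]=[C]$. In that case, by Lemma \ref{cosets} with $L=\OK$, it means that every non-zero residue class modulo $\p$ contains a unit. The primes in $B_1$ are therefore those counted in Theorem \ref{criterion}, and the two theorems have the same hypotheses.
\end{proof}

The next two sections supply the two counting lemmas needed for Theorem \ref{main}.

\section{The Gupta--Murty Bound}

Let $f(\q)$ be the order of the image of $\OK^\times$ in $(\OK/\q)^\times$. We use only the one-generator case of the bound of Gupta and Murty \cite{GuptaMurty}. The argument is standard, and appears over $\Q$ in \cite{Hooley}.

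\begin{lemm}\label{orders}
If $\OK^\times$ is infinite, then $|\{\q:f(\q)\le T\}|\ll T^2$ for $T\ge1$.
\end{lemm}

\begin{proof}
Fix a unit $\varepsilon$ of infinite order. If $f(\q)=k$, then $\q$ divides $\varepsilon^k-1\neq0$. The norm of this integer has absolute value at most $(1+H)^{nk}$, where $H$ is the largest absolute value of a conjugate of $\varepsilon$. Every prime has norm at least $2$, so there are $O(k)$ such primes $\q$. Now sum over $k\le T$.
\end{proof}

\section{Sieving with a Single Modulus}

The following lemma takes the place of the large sieve. It is the sieve of Eratosthenes, applied to a complete residue system so that no error terms arise.

\begin{defi}\label{omega}
Let $S$ be a set of integral ideals in the class $[C]$. Put $L=C^{-1}$ and
$$\A:=\{\alpha\in L:\alpha C\in S\}.$$
Let $\omega(\q)$ be the number of cosets of $\q L$ in $L$ that do not meet $\A$.
\end{defi}

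\begin{lemm}\label{sieve}
For every positive integer $M$,
$$|S(M^n)|\ll M^n\prod_{\q\mid M}\left(1-\frac{\omega(\q)}{\Nm(\q)}\right),$$
with an implied constant depending only on $K$ and $C$.
\end{lemm}

\begin{proof}
By the Chinese remainder theorem, the homomorphism
$$L/ML\longrightarrow\prod_{\q\mid M}L/\q L$$
is onto. Since $|L/ML|=M^n$ and $|L/\q L|=\Nm(\q)$, the set $\A$ meets at most $M^n\prod_{\q\mid M}(1-\omega(\q)/\Nm(\q))$ cosets of $ML$.

Write each ideal in $S(M^n)$ as $\alpha C$, so that $\alpha\in\A$ and $|\Nm(\alpha)|\ll M^n$. Let $\sigma$ run over the $n$ embeddings of $K$ in $\mathbb{C}$. By Dirichlet's unit theorem, the vectors $(\log|\sigma u|)_\sigma$ with $u\in\OK^\times$ form a full lattice in the real vector space $\{(v_\sigma):v_{\bar\sigma}=v_\sigma,\ \sum v_\sigma=0\}$. This space contains $(\log|\sigma\alpha|-\frac1n\log|\Nm(\alpha)|)_\sigma$. After multiplying $\alpha$ by a unit, we may therefore assume that $|\sigma\alpha|\ll|\Nm(\alpha)|^{1/n}\ll M$ for all $\sigma$.

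The coordinates of $\alpha$ in a fixed $\Z$-basis of $L$ are fixed linear combinations of the $\sigma\alpha$, so they are integers of size $O(M)$. Each coset of $ML$ thus contains $O(1)$ of the chosen elements $\alpha$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Take $S=B_1\setminus\{\OK\}$ in Definition \ref{omega}; as noted above, its members lie in $[C]$. Let $P$ be the set of primes in the class $[C]^2$ that are not in $B_2$. We first show that $P$ is sparse.

If $\q\in P$, then some $R(\beta,\q)$ misses $S$. By Lemma \ref{cosets} with $L=C^{-1}$, some non-zero coset $W\in L/\q L$ misses $\A$. Since $\A$ is stable under multiplication by units, so does $uW$ for every unit $u$. There are exactly $f(\q)$ such cosets $uW$, because $L/\q L$ is a one-dimensional vector space over $\OK/\q$. Hence
$$\omega(\q)\ge f(\q)\qquad\text{for }\q\in P.$$

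Let $y$ be a large integer and put $M=y!$. Every prime of norm at most $y$ divides $M$. The growth condition, Lemma \ref{sieve} and the inequality $1-s\le e^{-s}$ give
$$\frac1{\log^2(M^n)}\ll\frac{|S(M^n)|}{M^n}\ll\exp\Bigl(-\frac1y\sum_{\q\in P(y)}f(\q)\Bigr).$$
Since $\log M\le y^2$, taking logarithms yields
$$\sum_{\q\in P(y)}f(\q)\ll y\log y.$$
So $O(y^{2/3}\log y)$ primes in $P(y)$ have $f(\q)>y^{1/3}$. By Lemma \ref{orders}, the others number $O(y^{2/3})$. Therefore
\begin{equation}\label{sparse}
|P(y)|\ll y^{2/3}\log y=o\left(\frac{y}{\log y}\right).
\end{equation}

We now show by induction on $j\ge3$ that every prime $\p$ in $[C]^j$ belongs to $B_j$. By Lemma \ref{ray}, each $R(\beta,\p)$ contains $\gg_\p y/\log y$ primes of norm at most $y$. By (\ref{sparse}), it contains a prime $\q\notin P$, and the class of $\q$ is $[C]^{j-1}$. This prime lies in $B_{j-1}$: for $j=3$ by the definition of $P$, and for $j>3$ by the inductive hypothesis. Hence $\p\in B_j$.

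Since $[C]$ generates $\Cl_K$, every ideal class is one of $[C]^3,\dots,[C]^{h+2}$. Thus $B_{h+2}$ contains every prime, and Theorem \ref{primes suffice} gives the remaining assertions.
\end{proof}

\end{document}
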